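\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}{}[thm]

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\del}{\backslash}

\title[Sums of connected matroids]{Sums of connected matroids and
  chromatic polynomials of polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short proofs of the two main theorems of Bonin and Chun on
  decomposable polymatroids.  The first matches the decompositions of
  certain polymatroids that come from a hypergraph with the colorings
  of its line graph.  Our proof applies to arbitrary connected matroids
  on the hyperedges, not just to certain uniform ones.  The second says
  that, up to a rational factor, every $2$-polymatroid has the chromatic
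  polynomial of a graph.  We derive this from three textbook facts about
  connected matroids, without the structure theory of Lemos and of Lemos
  and Mota.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{polymatroid} on a finite set $E$ we mean a non-decreasing,
submodular function $\rho:2^E\to\mathbb{Z}$ with $\rho(\emptyset)=0$.
It is a \emph{$2$-polymatroid} if $\rho(e)\leq 2$ for each $e\in E$.
Every sum of rank functions of matroids on $E$ is a polymatroid, but the
converse fails, as Murty and Simon \cite{MS} showed.  Let
$\Delta_\rho^k$ be the set of $k$-tuples $(N_1,\ldots,N_k)$ of matroids
on $E$ with
$$\rho=r_{N_1}+r_{N_2}+\cdots+r_{N_k}.$$
Bonin and Chun \cite{BC} defined the \emph{chromatic polynomial} of
$\rho$ by $\chi(\rho;k)=|\Delta_\rho^k|$, and they proved two main
results that relate it to graph coloring.  We give a simpler proof of
each.

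Their first result, \cite[Theorem 2.3]{BC}, treats sums of suitable
uniform matroids on the hyperedges of a hypergraph.  It gives a
bijection between $\Delta_\rho^k$ and the $k$-colorings of the line
graph.  We prove it in Section \ref{sec:hyper}, for arbitrary connected
matroids of positive rank on the hyperedges.  We keep the outline of
\cite{BC}: read off a color for each hyperedge, apply circuit
elimination to show that the coloring is proper, and compare ranks.  The
exchange argument and the rank estimates that carry out the first two
steps in \cite{BC} are replaced by a few consequences of one observation
about circuits, Lemma \ref{lem:circuit}.  (The argument in \cite{BC}
also gives a result on truncations and related polymatroids,
\cite[Theorem 2.5]{BC}, which we do not treat.)

Their second result, \cite[Theorem 3.1]{BC}, states that the chromatic
polynomial of a $2$-polymatroid is a rational multiple of that of a
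graph.  The proof in \cite{BC} draws on structure theorems of Lemos
\cite{Lemos02,Lemos03} and on the mixing graph of Lemos and Mota
\cite{LM}, and it ends with a long analysis of paths in that graph.  The
proof in Section \ref{sec:chi} uses none of this.  Apart from basic
matroid theory, it needs only one classical fact each from Tutte,
Lehman, and Crapo, which we state there.

We follow Oxley \cite{Oxley} for matroid terminology, and we write $[n]$
for $\{1,\ldots,n\}$ and $U_{t,X}$ for the uniform matroid of rank $t$
on $X$.  A matroid $M$ on a subset of $E$ has a rank function on all of
$2^E$, namely $r_M(A)=r_M(A\cap E(M))$.  A \emph{block} is a connected
matroid of positive rank.  For a set function $f$, we put
$f(e\mid A)=f(A\cup e)-f(A)$, and we call $f$ \emph{additive on $X$} if
$f(A)=\sum_{e\in A}f(e)$ for all $A\subseteq X$.

\section{Polymatroids from hypergraphs}\label{sec:hyper}

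Let $H$ be a hypergraph on $E$, with distinct nonempty hyperedges
$X_1,\ldots,X_n$.  In its \emph{line graph} $G_H$, distinct vertices
$i,j\in[n]$ are adjacent when $X_i$ meets $X_j$.  Colorings of graphs
are always proper.  We use two conditions from \cite{BC}, with the
labels that they have there:
\begin{itemize}
\item[(H2)] distinct hyperedges share at most one element;
\item[(H3)] there is no $3$-element set all of whose $2$-element subsets
  are hyperedges.
\end{itemize}

We start with a way to pass circuits from one decomposition to another.

\begin{lemma}\label{lem:circuit}
  Assume that $r_{M_1}+\cdots+r_{M_n}=r_{N_1}+\cdots+r_{N_k}$.  If $a$
  and $b$ are distinct elements of a circuit $C$ of some $N_j$, then
  some $M_i$ has a circuit $C'$ with $\{a,b\}\subseteq C'\subseteq C$.
\end{lemma}

\begin{proof}
  Let $A=C-\{a,b\}$.  The difference $r(a\mid A)-r(a\mid A\cup b)$ is
  nonnegative in every matroid and is positive in $N_j$, so it is
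  positive in some $M_i$.  In that matroid, $a$ is spanned by $A\cup b$
  but not by $A$, which gives $C'$.
\end{proof}

\begin{thm}\label{thm:hyper}
  Let $H$ satisfy \emph{(H2)} and \emph{(H3)}.  For $i\in[n]$, let $M_i$
  be a block on $X_i$, and let $\rho=r_{M_1}+\cdots+r_{M_n}$.  For a
  coloring $c:[n]\to[k]$ of $G_H$, let $\phi(c)=(N_1,\ldots,N_k)$, where
  $N_j$ is $\bigoplus_{c(i)=j}M_i$ with all other elements of $E$ added
  as loops.  Then $\phi$ is a bijection from the set of $k$-colorings of
  $G_H$ onto $\Delta_\rho^k$.
\end{thm}

\begin{proof}
  Clearly $\phi(c)\in\Delta_\rho^k$.  The hyperedges of color $j$ are
  the components of $N_j$ of positive rank, so $\phi$ is injective.  Now
  fix any $(N_1,\ldots,N_k)\in\Delta_\rho^k$.  We first color the
  hyperedges that have at least two elements.

  \begin{sublemma}\label{sub:color}
    If $|X_h|\geq2$, then there is an index $c(h)$ such that
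    $N_{c(h)}|X_h=M_h$ and $r_{N_j}$ is additive on $X_h$ for all
    $j\ne c(h)$.
  \end{sublemma}

  By (H2), $\rho-r_{M_h}$ is additive on $X_h$.  Since $M_h$ has no
  loops or coloops, it follows that $\rho(e)-\rho(e\mid X_h-e)=1$ for
  each $e\in X_h$.  Hence there is exactly one $j$ for which $e$ is
  neither a loop nor a coloop of $N_j|X_h$.  Any two elements of $X_h$
  lie in a circuit of $M_h$, and so, by Lemma \ref{lem:circuit}, in a
  circuit of some $N_j|X_h$.  Thus, $j$ does not depend on $e$; call it
  $c(h)$.  The other functions $r_{N_j}$ are additive on $X_h$, and
  therefore so is $r_{N_{c(h)}}-r_{M_h}$.  This difference is zero on
  singletons, so \ref{sub:color} holds.

  \begin{sublemma}\label{sub:inside}
    If a circuit $C$ of $N_{c(h)}$ has two elements in $X_h$, then
    $C\subseteq X_h$.
  \end{sublemma}

  Indeed, by Lemma \ref{lem:circuit} and (H2), $C$ contains a circuit of
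  $M_h$, and $M_h$ is a restriction of $N_{c(h)}$.

  \begin{sublemma}\label{sub:parallel}
    If $|X_h|\geq 2$ and some $x\in X_h$ is parallel in $N_{c(h)}$ to an
    element $z\notin X_h$, then $|X_h|=2$.
  \end{sublemma}

  Each $y\in X_h-x$ lies with $x$ in a circuit $C$ of $M_h$.  Then
  $(C-x)\cup z$ is a circuit of $N_{c(h)}$, so $C=\{x,y\}$ by
  \ref{sub:inside}.  Thus, every $y\in X_h$ is parallel to $z$ in
  $N_{c(h)}$, and hence, by Lemma \ref{lem:circuit}, in some $M_i$.  By
  (H2), this $i$ is unique, and $X_i\cap X_h=\{y\}$.  Therefore
  $$\rho(z)-\rho(z\mid A)=|A|\qquad\text{for all }A\subseteq X_h.$$
  So, among the matroids $N_j$ with $j\ne c(h)$ in which $z$ is not a
  loop, a nonempty set $A\subseteq X_h$ spans $z$ in exactly $|A|-1$.
  Suppose that $X_h$ has a $3$-element subset $T$.  Each of the three
  pairs in $T$ spans $z$ in one of these matroids, while $T$ does so in
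  only two.  Thus, two pairs $A$ and $A'$ span $z$ in the same one.  Its
  rank function $r$ is additive on $T$, so submodularity gives
  $$r\bigl((A\cap A')\cup z\bigr)\leq r(A)+r(A')-r(T)=r(A\cap A').$$
  Since a singleton spans $z$ in none of these matroids, this
  contradiction proves \ref{sub:parallel}.

  Now suppose that distinct hyperedges $X_p$ and $X_q$, each of size at
  least two, share an element $e$, and that $c(p)=c(q)=j$.  Take
  circuits of $M_p$ and $M_q$ through $e$, and eliminate $e$ in $N_j$.
  The resulting circuit lies in $(X_p\cup X_q)-e$ but in neither $X_p$
  nor $X_q$.  By \ref{sub:inside}, it is a pair $\{a,b\}$ with
  $a\in X_p$ and $b\in X_q$.  By \ref{sub:parallel}, $X_p=\{e,a\}$ and
  $X_q=\{e,b\}$; in particular, $e$ is parallel to $a$ in $N_j$.  By
  Lemma \ref{lem:circuit}, some hyperedge $X_s$ contains $\{a,b\}$.  We
  have $c(s)=j$ by \ref{sub:color}, and $e\notin X_s$ by (H2).  So
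  \ref{sub:parallel} gives $X_s=\{a,b\}$, contrary to (H3).

  Each element $e$ lies in $\rho(e)$ hyperedges and is a non-loop in
  $\rho(e)$ of the matroids $N_j$.  We have shown that the hyperedges
  through $e$ of size at least two use distinct indices of these
  matroids.  If $\{e\}$ is a hyperedge, then one index is left, and we
  assign it to $\{e\}$.  Now $c$ is a coloring of $G_H$, the non-loops
  of $N_j$ are the elements of the hyperedges of color $j$, and
  $N_{c(i)}|X_i=M_i$ for all $i$.  Thus,
  $$r_{N_j}(A)\leq\sum_{i\,:\,c(i)=j}r_{M_i}(A)
  \qquad\text{for all }A\subseteq E.$$
  Summing over $j$ gives $\rho(A)$ on both sides, so equality holds for
  each $j$.  That is, $(N_1,\ldots,N_k)=\phi(c)$.
\end{proof}

Assertion \ref{sub:color} is a variant of Nguyen's theorem \cite{Nguyen}
that rank functions of connected matroids are extreme among
polymatroids; see \cite{HPS} for a recent generalization.

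The matroid $U_{t,X}$ is a block when $t=1$ or $0<t<|X|$, so we obtain
the first main theorem of \cite{BC}.

\begin{cor}\label{cor:BC}
  Let $H$ satisfy \emph{(H2)} and \emph{(H3)}.  For each $i\in[n]$,
  assume that $t_i=1$ or $0<t_i<|X_i|$, and let
  $\rho(A)=\sum_{i=1}^n\min\{|A\cap X_i|,t_i\}$.  For every positive
  integer $k$, the $k$-colorings of $G_H$ are in bijection with
  $\Delta_\rho^k$.  Hence $\chi(\rho;k)=\chi(G_H;k)$, and the least $k$
  with $\Delta_\rho^k\ne\emptyset$ is $\chi(G_H)$.
\end{cor}

Condition (T) of \cite{BC} also requires that, when $t_i>1$, some
element of $X_i$ be in at most $t_i$ hyperedges.  Corollary \ref{cor:BC}
shows that this is not needed.

\begin{example}\label{ex:plane}
  Let the hyperedges be the lines of a projective plane of order $q$.
  Condition (T) allows only $t_i=1$.  By Theorem \ref{thm:hyper}, we can
  put any block on each line, and the least number of matroids in a
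  decomposition of $\rho$ is still $q^2+q+1$.
\end{example}

\section{Chromatic polynomials of $2$-polymatroids}\label{sec:chi}

This section is devoted to the second main theorem of \cite{BC}.

\begin{thm}\label{thm:two}
  For each $2$-polymatroid $\rho$, there are a graph $G$ and a rational
  number $s$ with $\chi(\rho;x)=s\cdot\chi(G;x)$.
\end{thm}

A \emph{block decomposition} of $\rho$ is a multiset $D$ of blocks, on
subsets of $E$, whose rank functions add to $\rho$.  Let $G_D$ be the
graph on the members of $D$ in which two blocks are adjacent when their
ground sets meet, and let $m(D)$ be the product of the factorials of the
multiplicities in $D$.  Splitting the matroids of a tuple in
$\Delta_\rho^k$ into their components of positive rank gives a block
decomposition.  The tuples that give $D$ arise from the $k$-colorings of
$G_D$ by taking direct sums of color classes.  Since equal blocks are
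adjacent, each such tuple arises $m(D)$ times.  Thus,
\begin{equation}\label{eq:sum}
  \chi(\rho;x)=\sum_D\frac{\chi(G_D;x)}{m(D)}.
\end{equation}
This settles Theorem \ref{thm:two} when $\rho$ has at most one block
decomposition.

Call $\rho$ \emph{connected} if no nonempty proper subset $P$ of $E$ has
$\rho(P)+\rho(E-P)=\rho(E)$.  If there is such a set $P$, then, by
submodularity, it is a separator of every matroid in every decomposition
of $\rho$.  So $\chi(\rho;x)$ is the product of the chromatic
polynomials of the restrictions to $P$ and $E-P$, and we can take a
disjoint union of graphs.  It therefore suffices to treat connected
$2$-polymatroids with several block decompositions, which we do in
Theorem \ref{thm:several}.

The \emph{port} of a matroid $M$ at $e$ is the $\{0,1\}$-valued function
$A\mapsto r_M(e\mid A)$ on the subsets of $E-e$.  It determines the
circuits through $e$, and hence the ground set of the component that
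contains $e$.  We use the following facts; for the first two, see also
\cite[Section 4.3]{Oxley}.
\begin{itemize}
\item[(F1)] (Tutte \cite{Tutte}.)  If $M$ is connected and $e\in E(M)$,
  then $M\del e$ or $M/e$ is connected.  Thus, $M$ has a connected minor
  on each subset of $E(M)$.
\item[(F2)] (Lehman \cite{Lehman}.)  A connected matroid is determined
  by its circuits through any one element.  Thus, if two matroids on $E$
  have the same port at $e$, then their components that contain $e$ are
  equal as matroids.  In particular, if one of the two is connected,
  then they are equal.
\item[(F3)] (Crapo \cite{Crapo}.)  If $M$ is a block, then
  $\beta(M)=(-1)^{r(M)}\sum_{A\subseteq E(M)}(-1)^{|A|}r_M(A)$ is
  positive.
\end{itemize}

\begin{lemma}\label{lem:split}
  Let $M$ and $K$ be matroids on $E$, with $M$ connected, and let
  $\{P,Q\}$ be a partition of $E$ into nonempty sets.  If
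  $\delta=r_M-r_K$ satisfies $\delta(A)=\delta(A\cap P)+\delta(A\cap Q)$
  for all $A\subseteq E$, then $M=K$.
\end{lemma}

\begin{proof}
  Fix $q\in Q$.  By (F1), $M$ has a connected minor
  $M'=(M/B)|(P\cup q)$ with $B\subseteq Q-q$.  Let
  $K'=(K/B)|(P\cup q)$.  By the hypothesis, $r_{M'}-r_{K'}$ agrees with
  $\delta$ on the subsets of $P$, and the ports of $M'$ and $K'$ at $q$
  differ by the constant $\delta(q\mid B)$.  The port of $M'$ takes both
  values $0$ and $1$, so this constant is zero.  By (F2), $M'=K'$, so
  $\delta$ vanishes on the subsets of $P$.  By symmetry, it vanishes on
  the subsets of $Q$, and so $\delta=0$.
\end{proof}

The next two lemmas concern matroids $M,N,K,L$ on $E$ for which
\begin{equation}\label{eq:four}
  r_M+r_N=r_K+r_L,\qquad M\text{ is connected},\qquad M\notin\{K,L\}.
\end{equation}
In both proofs we write
$$f=r_M-r_K=r_L-r_N\qquad\text{and}\qquad g=r_M-r_L=r_K-r_N.$$
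The equation in (\ref{eq:four}) persists when we take the same minor of
all four matroids.

\begin{lemma}\label{lem:rank}
  If \emph{(\ref{eq:four})} holds, then $M$, $N$, $K$, and $L$ have no
  loops or coloops, and they all have the same rank.
\end{lemma}

\begin{proof}
  Conditions (\ref{eq:four}) cannot hold if $|E|\leq1$, so $M$ has no
  loops or coloops.  If $e$ is a loop of one of the other matroids, then
  the equation in (\ref{eq:four}) shows that it is a loop of $N$ and of
  one of $K$ and $L$; the same is true for coloops.  In either case, $M$
  has the same port at $e$ as $K$ or $L$, contrary to (F2).

  For the ranks, we use induction on $|E|$.  If they are not all equal,
  then we may assume that $g(E)\ne0$.  For $e\in E$, choose deletion or
  contraction of $e$ so that $M$ stays connected, and apply it to all
  four matroids.  The minors of $M$ and $L$ still have different ranks,
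  so, by induction, those of $M$ and $K$ are equal.  Thus, $f$ vanishes
  on all sets that avoid $e$, or on all sets that contain $e$.  Since
  this holds for every $e$ and $M\ne K$, there is exactly one set $X$
  with $f(X)\ne0$.

  If matroid rank functions $r$ and $r'$ differ only at $X$, and
  $r(X)>r'(X)$, then $X$ is a basis for $r$.  Indeed,
  $r(X-x)=r'(X-x)<r(X)$ for $x\in X$, and
  $r(X\cup y)=r'(X\cup y)\leq r(X)$ for $y\notin X$.  So $X$ is a basis
  of both $M$ and $L$ if $f(X)>0$, and of both $K$ and $N$ if $f(X)<0$.
  Either way, we get the contradiction $g(E)=0$.
\end{proof}

\begin{lemma}\label{lem:star}
  If \emph{(\ref{eq:four})} holds and $N$ is disconnected, then
  \begin{enumerate}
  \item for each $e\in E$, the ports of $K$ and $L$ at $e$ are, in some
    order, the pointwise minimum and maximum of those of $M$ and $N$,
    and
  \item $N$ has exactly two components.
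  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $P$ be a component of $N$, let $Q=E-P$, and let $t$ be the rank of
  the connected matroid $N|P=N/Q$.  If $P$ were a separator of $L$ or
  $K$, then Lemma \ref{lem:split} would apply to $f$ or $g$, contrary to
  $M\notin\{K,L\}$.  Thus,
  $$r(K/Q)<r(K|P)\qquad\text{and}\qquad r(L/Q)<r(L|P).$$
  Apply Lemma \ref{lem:rank} to the four restrictions to $P$, with $N|P$
  as the connected matroid.  Either $N|P\in\{K|P,L|P\}$ or all four
  ranks agree, so in any case $K|P$ or $L|P$ has rank $t$.  Likewise,
  $K/Q$ or $L/Q$ has rank $t$.  After possibly switching $K$ and $L$, we
  therefore have
  \begin{equation}\label{eq:ranks}
    r(K/Q)<r(K|P)=t=r(L/Q)<r(L|P).
  \end{equation}
  So the four ranks agree in neither application of Lemma
  \ref{lem:rank}, and hence $K|P=N|P=L/Q$.  For $e\in P$ and
  $A\subseteq E-e$, submodularity now gives
  $$r_K(e\mid A)\leq r_K(e\mid A\cap P)=r_L(e\mid A\cup Q)
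  \leq r_L(e\mid A).$$
  The ports of $K$ and $L$ have the same sum as those of $M$ and $N$,
  and all are $\{0,1\}$-valued, so assertion (1) follows.

  The matroids $K$ and $N$ have equal rank by Lemma \ref{lem:rank}, so
  (\ref{eq:ranks}) gives $f(P)>0$ and $g(Q)>0$.  Thus, without any
  switching, each component $P$ of $N$ is of one of two types: $f(P)$
  and $g(E-P)$ are nonzero, or $g(P)$ and $f(E-P)$ are nonzero.  Take a
  counterexample to assertion (2) with $|E|$ least.  Two components $P$
  and $P'$ have the same type, so we may assume that
  $$f(P),\quad f(P'),\quad g(E-P),\quad g(E-P')$$
  are all nonzero.  Fix $e\in P$, and delete or contract it, in all four
  matroids, so that $M$ stays connected.  Since $|P|\geq2$ by Lemma
  \ref{lem:rank}, the minor of $N$ still has at least three components.
  By minimality, the minor of $M$ equals that of $K$ or $L$.  So one of
  $f$ and $g$ vanishes on all sets that avoid $e$, or on all sets that
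  contain $e$.  This is impossible, since $P'$ and $E-P$ avoid $e$,
  while $P$ and $E-P'$ contain it.
\end{proof}

The polynomials in the next result are the chromatic polynomials of
$K_2$, of $K_2$ with an isolated vertex added, and of the path on three
vertices.  Thus, it completes the proof of Theorem \ref{thm:two}.

\begin{thm}\label{thm:several}
  If a connected $2$-polymatroid $\rho$ has more than one block
  decomposition, then $\chi(\rho;x)$ is a rational multiple of $x(x-1)$,
  or it is $x^2(x-1)$ or $x(x-1)^2$.
\end{thm}

\begin{proof}
  We first show the following.

  \begin{sublemma}\label{sub:common}
    Distinct block decompositions of $\rho$ share no block, and
    $\rho(e)=2$ for all $e\in E$.
  \end{sublemma}

  Cancel the common blocks of two distinct block decompositions.  What
  remains of each has the same nonzero sum $\sigma$.  If $\sigma(e)=1$,
  then the remaining blocks that contain $e$, one on each side, have the
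  same port at $e$, and so are equal by (F2); this is impossible.  So
  the remaining blocks lie in the set $Z=\{e:\sigma(e)=2\}$, and the
  canceled blocks avoid $Z$.  Since $\rho$ is connected, $Z=E$, and
  \ref{sub:common} follows.

  Thus, for any block decomposition $D$, each element lies in exactly
  two blocks, and $G_D$ is connected.  If $|D|=2$, then both blocks have
  ground set $E$.  If $|D|\geq3$, then the ground sets are distinct, so
  $m(D)=1$.  In that case, call a block \emph{inner} if it has at least
  two neighbors in $G_D$.  The ground set of an inner block lies in that
  of no other block.  The ground set of any other block lies in that of
  its one neighbor, which is inner.

  For $S\subseteq E$, let $\mu(S)=\sum_{A\subseteq S}(-1)^{|A|}\rho(A)$.
  A block $B$ of $D$ contributes zero to $\mu(S)$ unless
  $S\subseteq E(B)$.  If $S=E(B)$, then it contributes
  $(-1)^{r(B)}\beta(B)$, which is nonzero by (F3).  This gives a
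  description of the inner blocks' ground sets that depends only on
  $\rho$.

  \begin{sublemma}\label{sub:inner}
    If $|D|\geq3$, then the ground sets of the inner blocks of $D$ are
    the maximal sets $S$ with $\mu(S)\ne0$.
  \end{sublemma}

  If every block decomposition has two blocks, then equation
  (\ref{eq:sum}) gives a multiple of $x(x-1)$.  So fix $D$ with
  $|D|\geq3$, and let $D'$ be any other block decomposition.  Either
  $G_D$ is a star or $D$ has two adjacent inner blocks.

  First assume that $G_D$ is a star.  Its center $M$ has ground set $E$,
  and the direct sum $N$ of the other blocks is a disconnected matroid
  on $E$.  Some block $K$ of $D'$ has ground set $E$; if $|D'|\geq3$,
  this is by \ref{sub:inner}.  Let $L$ be the direct sum of the other
  blocks of $D'$.  By \ref{sub:common}, conditions (\ref{eq:four}) hold,
  so Lemma \ref{lem:star} applies.  In particular, $G_D$ is a path on
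  three vertices.  Fix $e\in E$.  If $L$ were disconnected, then Lemma
  \ref{lem:star}, with the pairs $(M,N)$ and $(K,L)$ interchanged, would
  show that the ports of $M$ and $N$ at $e$ are comparable.  The port of
  $M$ would then be that of $K$ or $L$, contrary to (F2).  So
  $D'=\{K,L\}$.  By Lemma \ref{lem:star}(1) and (F2), $D$ determines
  $D'$.  Also $K\ne L$, since otherwise $M$ and $N$ would have the same
  port at $e$.  Equation (\ref{eq:sum}) now gives
  $$\chi(\rho;x)=x(x-1)^2+x(x-1)=x^2(x-1).$$

  Now assume that $D$ has adjacent inner blocks $M_1$ and $M_2$.
  Suppose that $|D'|\geq3$.  By \ref{sub:inner}, $D'$ has blocks $K_1$
  and $K_2$ with $E(K_i)=E(M_i)$.  The sets $P=E(M_1)\cap E(M_2)$ and
  $Q=E(M_1)-P$ are nonempty.  Let $\delta=r_{M_1}-r_{K_1}$.  An element
  $e\in P$ lies in no other block of $D$ or $D'$, so, for
  $A\subseteq E(M_1)-e$,
  $$\delta(e\mid A)=r_{K_2}(e\mid A)-r_{M_2}(e\mid A),$$
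  which depends only on $A\cap P$.  Adding the elements of $A\cap P$ one
  at a time, we get $\delta(A)=\delta(A\cap P)+\delta(A\cap Q)$ for all
  $A\subseteq E(M_1)$.  Lemma \ref{lem:split} gives $M_1=K_1$, contrary
  to \ref{sub:common}.

  Thus, $D'$ consists of two blocks $K$ and $L$ on $E$.  Any two
  elements lie in a circuit of $K$, and hence, by Lemma
  \ref{lem:circuit}, in a common block of $D$.  So any two edges of
  $G_D$ meet.  Since $G_D$ is not a star, it is a triangle.  No block of
  $D$ has ground set $E$, so
  $$0=\mu(E)=(-1)^{r(K)}\beta(K)+(-1)^{r(L)}\beta(L).$$
  By (F3), $r(K)\ne r(L)$.  A third block decomposition would also have
  two blocks, so, by Lemma \ref{lem:rank}, it would contain $K$,
  contrary to \ref{sub:common}.  Therefore
  \begin{equation*}
    \chi(\rho;x)=x(x-1)(x-2)+x(x-1)=x(x-1)^2.\qedhere
  \end{equation*}
\end{proof}

\begin{example}\label{ex:cases}
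  The last two cases both occur.  For the star, let
  $E=\{a,b,c,d\}$ and
  $D=\{U_{2,E},U_{1,\{a,b\}},U_{1,\{c,d\}}\}$.  Then $D'$ consists of two
  loopless matroids of rank two, whose only parallel pairs are $\{a,b\}$
  and $\{c,d\}$, respectively.  For the triangle, which is the example
  in \cite{BC} that shows why (H3) is needed, let $|E|=3$ and let $D$
  consist of the three matroids $U_{1,X}$ with $X\subseteq E$ and
  $|X|=2$.  Then $D'=\{U_{1,E},U_{2,E}\}$.
\end{example}

The list of polynomials in Theorem \ref{thm:several} is the one found in
\cite{BC}, and our proof recovers some of the earlier structural results
quoted there.  For instance, Lemos \cite[Corollary 1]{Lemos03} proved
that a connected $2$-polymatroid that has a block decomposition with at
least four blocks has no other, and the equality of ranks in Lemma
\ref{lem:rank} also follows from the work of Lemos and Mota \cite{LM}.
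Signed beta invariants were used by Ardila, Benedetti, and Doker
\cite{ABD} to expand matroid polytopes in terms of simplices; the
numbers $\mu(S)$ are coefficients of the same kind.

\begin{thebibliography}{99}

\bibitem{ABD} F.~Ardila, C.~Benedetti, and J.~Doker, Matroid polytopes
  and their volumes, \emph{Discrete Comput. Geom.} 43 (2010) 841--854.

\bibitem{BC} J.~E.~Bonin and C.~Chun, Decomposable polymatroids and
  connections with graph coloring, arXiv:1908.09030 (2019).

\bibitem{Crapo} H.~H.~Crapo, A higher invariant for matroids,
  \emph{J. Combin. Theory} 2 (1967) 406--417.

\bibitem{HPS} A.~Higashitani, A.~Padrol, and R.~Sanyal,
  Indecomposability of $0/1$-polytopes, arXiv:2605.22594 (2026).

\bibitem{Lehman} A.~Lehman, A solution of the Shannon switching game,
  \emph{J. Soc. Indust. Appl. Math.} 12 (1964) 687--725.

\bibitem{Lemos02} M.~Lemos, On the connectivity function of a binary
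  matroid, \emph{J. Combin. Theory Ser. B} 86 (2002) 114--132.

\bibitem{Lemos03} M.~Lemos, Uniqueness of the decomposition of the rank
  function of a $2$-polymatroid, \emph{Discrete Math.} 269 (2003)
  161--179.

\bibitem{LM} M.~Lemos and S.~Mota, The reconstruction of a matroid from
  its connectivity function, \emph{Discrete Math.} 220 (2000) 131--143.

\bibitem{MS} U.~S.~R.~Murty and I.~Simon, A $\beta$-function that is not
  a sum of rank functions of matroids, in: \emph{Probl\`emes
    combinatoires et th\'eorie des graphes}, CNRS, Paris, 1978,
  305--306.

\bibitem{Nguyen} H.~Q.~Nguyen, Semimodular functions and combinatorial
  geometries, \emph{Trans. Amer. Math. Soc.} 238 (1978) 355--383.

\bibitem{Oxley} J.~G.~Oxley, \emph{Matroid Theory}, second edition,
  Oxford University Press, Oxford, 2011.

\bibitem{Tutte} W.~T.~Tutte, Connectivity in matroids,
  \emph{Canad. J. Math.} 18 (1966) 1301--1324.

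\end{thebibliography}

\end{document}
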